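\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\St}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short classification of $(g,g-1,k,0)$-trisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Schirmer's theorem that every $(g,g-1,k,0)$-trisection is standard by cutting the trisection surface along a single curve.
\end{abstract}

\maketitle

Schirmer \cite{Schirmer} showed that all $(g,g-1,k,0)$-trisections of closed $4$-manifolds are standard. We give a proof of about a page. It uses the same classical theorems as his, those of Waldhausen, Casson--Gordon, Gabai and Gordon--Luecke. Beyond these it needs only one innermost disk argument and one cut of the trisection surface. There are no handle slides to keep track of, no handle decompositions of the $4$-manifold, no induction on the genus, and no appeal to the classification of Heegaard splittings of the solid torus.

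Section 1 fixes terminology, states the results we quote, and compares our argument with the earlier ones. Section 2 contains a lemma about Heegaard splittings. Section 3 proves the classification, and ends by showing that the Dehn surgery input cannot be avoided.

\section{Trisections and their tripods}

All manifolds are smooth, compact and orientable, and handlebodies are $3$-dimensional. A \emph{curve} is a simple closed curve. A curve in $\partial M$ \emph{bounds in $M$} if it is the boundary of a properly embedded disk. Curves on a closed surface $\Sigma$ are \emph{independent} if they are pairwise disjoint and their classes in $H_1(\Sigma;\Z_2)$ are linearly independent. For disjoint curves, this says that their union does not separate $\Sigma$. A \emph{defining set} for a genus $g$ handlebody consists of $g$ independent curves that bound in it.

\begin{definition}[\cite{Gay-Kirby, Schirmer}]
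A \emph{$(g,k_1,k_2,k_3)$-trisection} of a closed connected $4$-manifold is a decomposition into pieces $V_i\cong\natural^{k_i}S^1\times D^3$, $i=1,2,3$, whose pairwise intersections are genus $g$ handlebodies $H_\alpha,H_\beta,H_\gamma$ with common boundary $\Sigma=V_1\cap V_2\cap V_3$, and
\[
\partial V_1=H_\alpha\cup H_\beta,\qquad \partial V_2=H_\alpha\cup H_\gamma,\qquad \partial V_3=H_\beta\cup H_\gamma .
\]
The triple $(H_\alpha,H_\beta,H_\gamma)$ is its \emph{tripod}, and a choice $(\alpha,\beta,\gamma)$ of defining sets is a \emph{diagram}.
\end{definition}

Any three handlebodies with common boundary whose pairwise unions are of the form $\#^kS^1\times S^2$ (meaning $S^3$ if $k=0$) form the tripod of a trisection, which is unique up to diffeomorphism \cite{Gay-Kirby, LP}. Connected sums of trisections correspond to connected sums of diagrams. We may therefore work entirely with triples of handlebodies. If a separating curve in $\Sigma$ bounds in all three members of a triple, then cutting along the three disks exhibits the triple as a \emph{connected sum} of two triples. Diagrams for the summands then combine to a diagram for the whole, and each of the three closed $3$-manifolds splits as a connected sum accordingly.

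\begin{definition}[\cite{Schirmer}]
A pair $(\alpha,\beta)$ of defining sets in genus $g$ is \emph{$g,k$-standard} if, for some indexing, $\alpha_i=\beta_i$ for $i\leq k$ and $|\alpha_i\cap\beta_j|=\delta_{ij}$ for $i>k$. A trisection is \emph{standard} if it has a diagram in which all three pairs are standard.
\end{definition}

Three genus one trisections will occur. In $\St^{1,0,0}$ the curve $\alpha=\beta$ meets $\gamma$ once, and in $\St^{0,1,0}$ the curve $\alpha=\gamma$ meets $\beta$ once. Both are trisections of $S^4$, and $\St^{m,n,0}$ denotes the connected sum of $m$ copies of the first and $n$ copies of the second. In the trisection $\T$ of $\mathbb{CP}^2$, every two of the curves meet once. Their slopes can be taken to be $(1,0)$, $(0,1)$, $(1,\pm1)$, and a reflection exchanges the two signs. As in \cite{Schirmer}, we allow diffeomorphisms to reverse orientation, so $\T$ is unique. Connected sums of these trisections are visibly standard.

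We quote the following three theorems.

\begin{theorem}[Waldhausen \cite{Waldhausen}; see also \cite{Schleimer}]\label{thm:W}
Every genus $g$ Heegaard splitting of $\#^kS^1\times S^2$ has a $g,k$-standard diagram.
\end{theorem}

\begin{theorem}[Casson--Gordon {\cite[Lemma 1.1]{CG}}; see also {\cite[Proposition 3.6]{Scharlemann}}]\label{thm:CG}
If $\Sigma$ is a Heegaard surface of a $3$-manifold $E$ with compressible boundary, then some compressing disk for $\partial E$ meets $\Sigma$ transversely in a single curve.
\end{theorem}

\begin{theorem}[Gabai \cite{Gabai}, Gordon--Luecke \cite{GL}]\label{thm:surgery}
If Dehn surgery along a non-meridional slope of a knot $K\subset S^3$ gives $S^1\times S^2$ or $S^3$, then $K$ is the unknot.
\end{theorem}

Our goal is Theorem 3.6 of \cite{Schirmer}, in the following form.

\medskip
\noindent{\bf Theorem \ref{thm:main}.} {\em Every $(g,g-1,k,0)$-trisection is standard. It is diffeomorphic to $\St^{g-1,1,0}$ if $k=1$ and to $\T\#\St^{g-1,0,0}$ if $k=0$, and no other value of $k$ occurs.}
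\medskip

We know of two earlier proofs. Both find a knot exterior inside the tripod and use Dehn surgery theorems to see that it is a solid torus. This step is Schirmer's, and we keep it. Schirmer then proves a handle slide version of a theorem of Scharlemann and Thompson, and makes two further rounds of slides so that the three pairs become standard simultaneously. The shorter proof is that of Meier, Schirmer and Zupan \cite{MSZ}, who treat all trisections with $k_1\geq g-1$. They set up a correspondence between trisections and framed links equipped with Heegaard surfaces, and quote the theorem that splittings of the solid torus of genus at least two are stabilized. They then promote a reducing curve to a reducing $3$-sphere and induct on $g$. Their theorem on the solid torus is itself a consequence of Theorems \ref{thm:W} and \ref{thm:CG}; see \cite[Theorem 6.3]{Schleimer}.

Our simplification comes from splitting off a different summand. Instead of removing the $g-1$ stabilizations one at a time, we remove the one handle on which $H_\alpha$ and $H_\beta$ differ. A single meridian disk of the solid torus locates this handle. On the rest of the surface $H_\alpha$ and $H_\beta$ coincide, so what remains is an ordinary Heegaard splitting of $S^3$.

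\section{A cut system lemma}

Let $C$ be obtained from $T^2\times I$ by attaching $g-1$ one-handles to $T^2\times\{1\}$. Thus $C$ is a compression body with $\partial_-C=T^2\times\{0\}$, and its other boundary component $\Sigma$ has genus $g$.

\begin{lemma}\label{lem:cut}
Let $E=H\cup_\Sigma C$, where $H$ is a handlebody, and suppose that the torus $\partial E$ is compressible. Then $\Sigma$ contains independent curves $\mu_1,\dots,\mu_{g-1},\delta$ such that every $\mu_i$ bounds in $C$ and $\delta$ bounds in $H$.
\end{lemma}

\begin{proof}
Take a disk $D$ as in Theorem \ref{thm:CG} and put $\delta=D\cap\Sigma$. Then $D\cap H$ is a disk, and $A=D\cap C$ is an annulus joining $\delta$ to $\partial D$. An essential curve on a torus is nonzero in mod $2$ homology, and $H_1(\partial_-C;\Z_2)$ injects into $H_1(C;\Z_2)$. Hence $[\delta]\neq0$ in $H_1(C;\Z_2)$.

Consider unions $M$ of $g-1$ disjoint disks $M_i$, properly embedded in $C$, whose boundaries are independent curves in $\Sigma$. The cocores of the one-handles are an example. Choose $M$ transverse to $A$ so that $M\cap A$ has the fewest components.

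Suppose $M\cap A\neq\emptyset$. A circle of $M\cap A$ is null-homologous in $C$, so it is not a core of $A$, and an arc of $M\cap A$ has both ends on $\delta$. Thus every component cuts off a disk from $A$. Take an innermost such disk, and use it to surger the disk $M_i$ that it meets. For a circle this yields a disk with the same boundary as $M_i$. For an arc it yields two disks whose boundary classes add up to $[\partial M_i]$, so that one of these classes lies outside the span of the other $[\partial M_j]$. In either case we can replace $M_i$ and lower the number of components of $M\cap A$, a contradiction.

So the curves $\mu_i=\partial M_i$ miss $\delta$. They vanish in $H_1(C;\Z_2)$ and $\delta$ does not, so all $g$ curves are independent.
\end{proof}

\section{The classification of $(g,g-1,k,0)$-trisections}

\begin{lemma}\label{lem:split}
Let $H_\alpha,H_\beta,H_\gamma$ be handlebodies with common boundary $\Sigma$ of genus $g$. Suppose that $\mu_1,\dots,\mu_{g-1},\delta$ are independent curves, that every $\mu_i$ bounds in both $H_\alpha$ and $H_\beta$, and that $\delta$ bounds in $H_\gamma$. Then the triple is the connected sum of a genus one triple and a genus $g-1$ triple with a diagram of the form $(\mu,\mu,\nu)$.
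\end{lemma}

\begin{proof}
The $g$ curves do not separate $\Sigma$, so some curve $\epsilon$ crosses $\delta$ once and misses $\mu=\bigcup\mu_i$. A thin neighborhood $R$ of $\delta\cup\epsilon$ is a once-punctured torus, and $F=\overline{\Sigma-R}$ is a genus $g-1$ surface containing $\mu$.

The curve $\partial R$ bounds in $H_\gamma$, because it is the band sum of two parallel copies of $\delta$ along $\epsilon$. It bounds in $H_\alpha$ and in $H_\beta$, because compressing $F$ along $\mu$ turns $F$ into a disk. So the triple splits along $\partial R$. In the summand containing $F$, the curves $\mu$ are a defining set for each of the first two handlebodies.
\end{proof}

\begin{theorem}\label{thm:main}
Every $(g,g-1,k,0)$-trisection is standard. It is diffeomorphic to $\St^{g-1,1,0}$ if $k=1$ and to $\T\#\St^{g-1,0,0}$ if $k=0$, and no other value of $k$ occurs.
\end{theorem}

\begin{proof}
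By Theorem \ref{thm:W}, $H_\alpha\cup H_\beta$ has a $g,(g-1)$-standard diagram $(\alpha,\beta)$. Attach $2$-handles to one side of $\Sigma\times I$ along the common curves $\alpha_i=\beta_i$, $i<g$. This gives a compression body $C$ as in Section 2, whose Dehn fillings along the distinct slopes $\alpha_g$ and $\beta_g$ are $H_\alpha$ and $H_\beta$. The corresponding fillings of $E=H_\gamma\cup_\Sigma C$ are $\#^kS^1\times S^2$ and $S^3$. So $E$ is the exterior of a knot in $S^3$. Surgery on such a knot has cyclic first homology, so $k\leq1$, and $E$ is a solid torus by Theorem \ref{thm:surgery}.

A curve that bounds in $C$ bounds in both $H_\alpha$ and $H_\beta$. Lemmas \ref{lem:cut} and \ref{lem:split} therefore split the tripod into a genus one triple, with diagram $(a,b,c)$ say, and a genus $g-1$ triple with diagram $(\mu,\mu,\nu)$. Write $Y(x,y)$ for the closed $3$-manifold with Heegaard diagram $(x,y)$. The three pairwise unions of the tripod are
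\begin{align*}
\#^{g-1}S^1\times S^2&\cong Y(a,b)\,\#\,(\#^{g-1}S^1\times S^2),\\
\#^{k}S^1\times S^2&\cong Y(a,c)\,\#\,Y(\mu,\nu),\\
S^3&\cong Y(b,c)\,\#\,Y(\mu,\nu).
\end{align*}
The last line gives $Y(\mu,\nu)\cong S^3$. By Theorem \ref{thm:W} we may rechoose $\mu$ and $\nu$ so that $|\mu_i\cap\nu_j|=\delta_{ij}$, and then $(\mu,\mu,\nu)$ is the diagram of $\St^{g-1,0,0}$.

For curves $x,y$ on a torus, $H_1(Y(x,y))\cong\Z/(x\cdot y)\Z$. Taking first homology in the three lines gives $|a\cdot b|=|b\cdot c|=1$ and $|a\cdot c|=1-k$. So the genus one summand is $\St^{0,1,0}$ if $k=1$, and $\T$ if $k=0$.
\end{proof}

This completes the classification. We close with two complements, neither of which was used above.

The first is that the same two lemmas handle all $(g,g-1,k_2,k_3)$-trisections, once one grants the stronger surgery theorem used in \cite{MSZ}. Here $E$ has two distinct fillings $\#^{k_2}S^1\times S^2$ and $\#^{k_3}S^1\times S^2$. By \cite[Theorem 5.1]{MSZ}, which collects results of Gabai and Scharlemann, such an $E$ is the exterior of an unknot lying in a ball in the filling with fewer summands. Hence $\partial E$ is compressible, and the tripod splits as before. By uniqueness of prime decompositions, $Y(\mu,\nu)$ and the three genus one manifolds are all of the form $\#^jS^1\times S^2$. Theorem \ref{thm:W} then shows that the trisection is a connected sum of genus one trisections, with no separate case for reducible $E$.

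The second is that Theorem \ref{thm:surgery}, which we applied only to an integral slope, cannot be avoided. The reason is that $H_\alpha$ and $H_\beta$ determine $C$.

\begin{proposition}\label{prop:unique}
Let $H_\alpha$ and $H_\beta$ be the Dehn fillings of $C$ along slopes $a$ and $b$ that meet once. If a curve $c\subset\Sigma$ bounds in both $H_\alpha$ and $H_\beta$, then it bounds in $C$.
\end{proposition}

\begin{proof}
Choose $g-1$ independent curves $\mu_i$ that bound in $C$ and cross $c$ as few times as possible in total. Cutting along their disks turns $C$ into a product, and turns $H_\alpha$ and $H_\beta$ into solid tori with meridian slopes $a$ and $b$. The common boundary $P$ of these solid tori contains two \emph{scars}, copies of the cutting disk, for each $\mu_i$. A curve that misses the scars and is inessential in $P$ bounds in $C$. If $c$ misses every $\mu_i$, then it is null-homotopic in both solid tori, hence inessential in $P$, and we are done.

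Otherwise, take a disk in $H_\alpha$ bounded by $c$ that meets the cutting disks only in arcs. An outermost arc gives a subarc $w_\alpha\subset c$, lying in $P$ with both ends on one scar $s$, which closes up across $s$ to a curve that is inessential in $P$ or has slope $a$. In the inessential case, surgering $\partial s$ along $w_\alpha$ gives two curves that bound in $C$ and cross $c$ less often than $\partial s$. As in Lemma \ref{lem:cut}, one of them could replace the corresponding $\mu_i$, contrary to minimality. So $w_\alpha$ has slope $a$. Likewise there is a subarc $w_\beta\subset c$ of slope $b$.

These arcs are disjoint in $P$ and $a\cdot b=\pm1$. Hence $w_\beta$ also ends on $s$, and a thin neighborhood $N$ of $s\cup w_\alpha\cup w_\beta$ is a once-punctured torus. The curve $\partial N$ is inessential in $P$, is homologous in $\Sigma$ to $\partial s$, and crosses $c$ four fewer times than $\partial s$. This again contradicts minimality.
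\end{proof}

Now let $K\subset S^3$ have an integral surgery giving $S^3$ or $S^1\times S^2$. Choose a Heegaard splitting $H_\gamma\cup_\Sigma C$ of its exterior, and fill $C$ along the surgery slope and the meridian to get $H_\alpha$ and $H_\beta$. This is the tripod of a $(g,g-1,k,0)$-trisection, so by Theorem \ref{thm:main} it has a standard diagram. By Proposition \ref{prop:unique}, the $g-1$ curves common to $\alpha$ and $\beta$ bound in $C$. The exterior of $K$ is therefore $H_\gamma$ with $2$-handles attached along them. Since $(\beta,\gamma)$ is $g,0$-standard, these cancel all but one of the $1$-handles of $H_\gamma$, and $K$ is the unknot. Thus every proof of Theorem \ref{thm:main} also proves Property R and the integral case of the Gordon--Luecke theorem.

\section{Acknowledgements}

Theorem \ref{thm:main} and the first paragraph of its proof are due to Schirmer \cite{Schirmer}, who also applied Theorem \ref{thm:CG} to the knot exterior. The idea of splitting the trisection by means of disks in $C$, which bound in two handlebodies at once, appears in \cite{MSZ}. Moving a disk system off a spanning annulus, as in Lemma \ref{lem:cut}, is a classical device from \cite{CG}; compare the proof of \cite[Theorem 3.11]{Scharlemann}. Aranda and Zupan \cite{AZ} cut off a punctured torus in a similar way from weakly reducible genus three Heegaard splittings, and they extend the results of \cite{MSZ} to more general Heegaard triples. For $g=2$, Proposition \ref{prop:unique} is essentially the uniqueness of the non-separating reducing curve, proved by Cho and Koda \cite{CK}.

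\end{document}
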